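\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Gb}{\overline{\mathbf{G}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Cylinder absolute games on arithmetic quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{2020 \emph{Mathematics Subject Classification.} Primary 37A17; Secondary 11J61, 11J83.}
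\footnotetext{\emph{Key words and phrases.} Bounded orbits, global fields, Schmidt's game, heights.}}

\begin{abstract}
Let $X$ be an $S$-arithmetic quotient of finite volume of a smooth connected linear algebraic group over a global field of any characteristic. We prove that the points of $X$ having a bounded orbit under a given translation form a cylinder absolute winning (CAW) set, subject to a mild condition at the archimedean places. This establishes over all global fields the conjecture of An, Guan and Kleinbock, which Wu recently proved for real Lie groups. For simple groups over number fields, the orbit closure of a partially hyperbolic translation can moreover be kept off any countable union of algebraic hypersurfaces, with no transversality assumption. To our knowledge this is new even for the space of lattices in $\R^n$. The method also solves the problems of Schmidt and Davenport for analytic manifolds over $\Q_p$ and over fields of Laurent series.
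\end{abstract}

\section{Introduction}\label{S:intro}

Let $K$ be a global field and $S$ a finite non-empty set of its places which includes the archimedean ones. Write $\mathcal{O}_S$ for the ring of $S$-integers. Given a smooth connected $K$-subgroup $\G\subset\GL_N$ of positive dimension and a subgroup $\Gamma$ of finite index in $\G(\mathcal{O}_S)$, we form
\[
 G=\prod_{v\in S}\G(K_v),\qquad X=G/\Gamma .
\]
We call $X$ an \emph{arithmetic quotient} if it has finite invariant volume. The additive group over $\Q$ gives the solenoids attached to finite sets of primes. The group $\SL_n$ gives spaces of lattices in $\R^n$, in $\R^n\times\Q_p^n$ or in $\Fq((\tau^{-1}))^n$. An element $g\in G$ is \emph{partially hyperbolic} if $\Ad g_v$ has an eigenvalue of absolute value other than $1$ for some $v\in S$.

When $g$ acts ergodically, its non-dense orbits fill a null set. Dani \cite{Dan86,Dan88} found that for toral automorphisms and for flows of rank one such sets are winning for Schmidt's game \cite{Sch66}. Countably many of them therefore meet in a set of full Hausdorff dimension. Singhal \cite{Sin18} brought the $p$-adic places into this picture by introducing the cylinder absolute game and winning it for affine maps of solenoids over the circle. In this game, described in \S\,\ref{S:games}, Alice blocks at each turn a neighbourhood of a hyperplane at a single place. We win it on every arithmetic quotient.

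\begin{theorem}\label{Th:main}
Let $X$ be an arithmetic quotient and $g\in G$. If $K$ is a number field, assume that
\begin{itemize}
\item[$(*)$] on each $K$-simple ideal of the semisimple quotient of $\operatorname{Lie}\G$, either some $\Ad g_v$ has an eigenvalue of absolute value other than $1$, or $\Ad g_v$ is semisimple for all archimedean $v$.
\end{itemize}
Then the set of $x\in X$ for which $\overline{\{g^tx\mid t\in\Z\}}$ is compact is cylinder absolute winning. If $g$ is partially hyperbolic, we may also require this closure to miss any given countable subset of $X$.
\end{theorem}

There is no condition on $g$ in positive characteristic. Some condition is needed over number fields, since a bounded horocycle in $\SL_2(\R)/\SL_2(\Z)$ is periodic.

Much more than a countable set can be avoided. By a \emph{hypersurface} of $X$ we mean the image of a set $\{h\in G\mid P(h_v)=0\}$, where $v\in S$ and $P$ is a non-zero regular function on $\G$ with coefficients in $K_v$.

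\begin{theorem}\label{Th:hyp}
Let $K$ be a number field, let $\G$ be semisimple and almost $K$-simple, and let $g\in G$ be partially hyperbolic. For every countable union $Y$ of hypersurfaces of $X$, the set of $x\in X$ for which $\overline{\{g^tx\mid t\in\Z\}}$ is compact and disjoint from $Y$ is cylinder absolute winning.
\end{theorem}

The coefficients of $P$ are arbitrary, and $Y$ may contain whole unstable leaves. In $\SL_n(\R)/\SL_n(\Z)$, for example, one can avoid simultaneously any countably many orbits of proper algebraic subgroups, and all lattices having a non-zero vector on a given algebraic hypersurface of $\R^n$.

Our last result is Diophantine. Let $\mathbf r\in\R^m$ and $\mathbf s\in\R^n$ each have positive entries of sum $1$. An $m\times n$ matrix $Y$ over $\Fq((\tau^{-1}))$ belongs to $\Bad(\mathbf r,\mathbf s)$ if
\[
 \inf\Big\{\max_i|(Ya+b)_i|^{1/r_i}\cdot\max_j|a_j|^{1/s_j}\ \Big|\ 0\ne a\in\Fq[\tau]^n,\ b\in\Fq[\tau]^m\Big\}>0 .
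\]
We write $\Bad(\mathbf s)$ when $m=1$. Over $\Q_p$ we take positive $s_0,\dots,s_n$ of sum $1$, and $y\in\Q_p^n$ belongs to $\Bad(\mathbf s)$ if
\[
 \inf\Big\{|a_0+a_1y_1+\dots+a_ny_n|_p\cdot\max_j|a_j|^{1/s_j}\ \Big|\ 0\ne a\in\Z^{n+1}\Big\}>0 .
\]

\begin{theorem}\label{Th:dioph}
Each set $\Bad(\mathbf r,\mathbf s)$ is cylinder absolute winning. Further, let $\mathbb K$ be $\Q_p$ or $\Fq((\tau^{-1}))$, let $U\subset\mathbb K^d$ be open, and let $Y:U\to\mathbb K^n$ be an analytic map such that $1,Y_1,\dots,Y_n$ are linearly independent on every ball. Then each set $Y^{-1}(\Bad(\mathbf s))$ is cylinder absolute winning on $U$.
\end{theorem}

Intersecting over countably many weights gives the non-archimedean forms of Schmidt's conjecture and, for analytic manifolds, of Davenport's problem. All three theorems come from one strategy for Alice, which is built in \S\,\ref{S:games} and applied in \S\,\ref{S:orbits}. Hausdorff dimension is treated in \S\,\ref{S:size}.

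\subsection{Comparison with the work of Wu and others}

For real Lie groups, Kleinbock and Margulis \cite{KM96} proved that bounded orbits of $\Ad$-diagonalizable flows have full dimension. An, Guan and Kleinbock \cite{AGK15} conjectured that they are hyperplane absolute winning, and Wu \cite{Wu26b} has now proved this. Thus, when $S$ has only archimedean places and $g$ lies on such a flow, the boundedness part of Theorem~\ref{Th:main} is essentially his. His theorem also covers non-arithmetic lattices, which ours does not. What we add is the finite places, positive characteristic, and elements that are not semisimple.

The closest predecessor of Theorem~\ref{Th:hyp} known to us is \cite{AGK22}. There, orbits are made to avoid a $C^1$ submanifold which is transversal to the most strongly expanded directions. We need the submanifold to be algebraic, but ask nothing about its position. We have not proved Theorem~\ref{Th:hyp} in positive characteristic.

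Over $\R$, Schmidt's conjecture was settled in \cite{BPV11}, and Davenport's problem for analytic manifolds in \cite{Ber15}. The corresponding winning properties are due to Beresnevich, Nesharim and Yang \cite{BNY21,BNY22}, Wu \cite{Wu26a}, and Datta and Shao \cite{DS26}. For earlier non-archimedean results on dimension, see \cite{Kri06,KTV06}.

We borrow several ideas. Perturbing the flow by a second diagonal element, and inducting on scales, comes from \cite{BNY21,BNY22}. Choosing a representation in which a root subgroup produces an operator of rank one comes from \cite{Wu26a,Wu26b}; Wu credits the choice of representation to a suggestion of Guan. Lemma~\ref{L:flag} is a game version of the marking of flags in \cite{KM98}. Lemmata~\ref{L:round} and~\ref{L:request} are relatives of the percentage game of \cite{BFS13} and the potential game of \cite{FSU18}.

The proofs in \cite{BNY21,Wu26b} pass through quantitative non-divergence for absolutely decaying measures on $\R^d$. We give Alice a direct strategy instead. It works over every local field, and it leaves her enough spare moves to prove Theorem~\ref{Th:hyp}.

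\section{Metric structure and heights}\label{S:metric}

We use the usual absolute value at archimedean places of $K$. At other places a uniformizer has absolute value $q_v^{-1}$, where $q_v$ is the size of the residue field. Fix a finite non-empty set $\Sigma$ of places, integers $d_v\ge1$, and put
\[
 E=\prod_{v\in\Sigma}K_v^{d_v}
\]
with the maximum norm. Balls $B(x,r)$ are closed, and each is the product of its projections. We write $\|f\|_B$ for the supremum of $|f|$ on $B$. The symbol $\partial^\alpha f(x)$ stands for the coefficient of $y^\alpha$ in $f(x+y)$, which makes sense in every characteristic.

\begin{lemma}\label{L:taylor}
Let $\F_v$ be a finite-dimensional space of analytic functions near a ball $B_*\subset K_v^{d_v}$. Suppose it contains the constants, and that no non-zero member vanishes on an open subset of $B_*$. For every large $D$ the following holds uniformly for $f\in\F_v$, $x\in B_*$ and small $r$. We have
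\begin{equation}\label{E:taylor}
 \|f\|_{B(x,r)}\asymp\max_{|\alpha|\le D}|\partial^\alpha f(x)|\,r^{|\alpha|},
\end{equation}
and on $B(x,r)$ the function $f$ differs from its Taylor polynomial of degree $D$ by $O(r\|f\|_{B(x,r)})$. If $B\subset B_*$ has radius $r$, $x\in B$ and $r'\le r$, then
\begin{align}
 \|f\|_{B(x,r')}&\gg (r'/r)^D\,\|f\|_B,\label{E:doubling}\\
 \|f-f(x)\|_{B(x,r')}&\ll (r'/r)\,\|f\|_B.\label{E:lip}
\end{align}
\end{lemma}

\begin{proof}
At each point of $B_*$ some finite jet is injective on $\F_v$, and this is an open condition. Fix a norm on $\F_v$ and call the right side of \eqref{E:taylor} $[f]_{x,r}$. By compactness, $[f]_{x,r}\gg r^D\|f\|$ when $D$ is large. The Taylor remainder is $O(r^{D+1}\|f\|)=O(r[f]_{x,r})$. The supremum of the Taylor polynomial is comparable to $[f]_{x,r}$, by rescaling and equivalence of norms. This proves the first two claims. Comparing balls of radii $r$ and $2r$ gives $\|f\|_B\asymp[f]_{x,r}$ for $x\in B$. Now apply \eqref{E:taylor} with radius $r'$ to $f$ and to $f-f(x)$.
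\end{proof}

The non-vanishing hypothesis holds after restriction to any sufficiently small ball. We shall always have one such space for each $v\in\Sigma$, and we regard their union $\F$ as a set of functions on a ball of $E$. The lemma applies coordinatewise to vector-valued functions.

A \emph{size function with $\sigma$ factors} is a product $u=\lambda u_1\cdots u_\sigma$, where $\lambda>0$ and each $u_i$ is a maximum of finitely many functions $\mu|f|$ with $\mu>0$ and $f\in\F$. For a ball $B$ we put
\[
 u(B)=\lambda\prod_i\|u_i\|_B .
\]

Our size functions will be heights. Let $L/K$ be a finite extension with adele ring $\A_L$. For $w\mid v$, let $|\cdot|_w$ extend $|\cdot|_v$. Put $n_w=[L_w:\R]$ at archimedean places and $n_w=[L_w:K_v]$ at the others. On $L_w^n$ and its exterior powers we use the Euclidean or the maximum norm accordingly. If $W\subset L^n$ is a subspace represented by $\xi\in\bigwedge^kL^n$ and $h\in\GL_n(\A_L)$, then
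\[
 H(hW)=\prod_w\|h_w\xi\|_w^{n_w}
\]
does not depend on the choice of $\xi$. The product formula gives $H(W)\ge1$, so $\inf_WH(hW)>0$ locally uniformly in $h$. Hadamard's inequality in the quotient by $W\cap W'$, applied at every place, gives
\begin{equation}\label{E:submod}
 H\big(h(W\cap W')\big)\,H\big(h(W+W')\big)\le H(hW)\,H(hW').
\end{equation}

Next fix one place $w$, a vector $e\in L_w^n$ and a linear form $\ell$ on $L_w^n$, both of norm $\asymp1$, and a number $\Lambda\ge1$. The \emph{twisted heights} $H^+$ and $H^-$ are obtained by replacing the norm of $\zeta=h_w\xi$ with
\begin{equation}\label{E:twist}
 \Lambda^{k/n}\max\big\{\Lambda^{-1}\|\zeta\|,\ \|e\wedge\zeta\|\big\}
 \quad\text{and}\quad
 \Lambda^{-k/n}\max\big\{\|\zeta\|,\ \Lambda\|\iota_\ell\zeta\|\big\}
\end{equation}
respectively, where $\iota_\ell$ is contraction. Each maximum is comparable to $\|b\zeta\|$ for a linear map $b$ which shrinks $e$, or stretches the coordinate $\ell$, by a factor $\asymp\Lambda$. Hence $H^\pm$ satisfy \eqref{E:submod} up to a constant independent of $\Lambda$. For $W=0$ and $W=L^n$ they are comparable to $H$.

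\section{Infinite games on products of local fields}\label{S:games}

In McMullen's absolute game \cite{McM10} Alice deletes a small ball at each turn. In the hyperplane game of \cite{BFKRW12} she deletes a thin slab. The following game is essentially the latter when $E=\R^d$, and Singhal's when all $d_v=1$.

Fix an open set $U\subset E$ and a number $\beta>0$ smaller than $1/3$ and than all $q_v^{-1}$, $v\in\Sigma$. Bob starts with a ball in $U$. When his ball $B$ has radius $r$, Alice names a place $v\in\Sigma$ and an affine hyperplane $\mathcal H\subset K_v^{d_v}$, and blocks the cylinder
\[
 \{x\in E\mid \operatorname{dist}(x_v,\mathcal H)<\beta r\}.
\]
Bob then chooses a ball inside $B$, disjoint from the cylinder, of radius in $[\beta r,r]$. The radius is part of his announcement. The bound on $\beta$ ensures that he always has a move. A set $F$ is \emph{cylinder absolute winning} (CAW) on $U$ if, for every such $\beta$, Alice can make the radii tend to $0$ and the limit point $x_\infty$ lie in $F$. A subset of $X$ is CAW if its pre-image under $x\mapsto\psi(x)\Gamma$ is CAW for every product $\psi:U\to G$ of analytic charts of the groups $\G(K_v)$.

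Alice can halve the radius in two moves by blocking a coordinate hyperplane through the centre each time. We call this \emph{shrinking}. In particular she may assume that Bob's first ball is as small as she likes. A countable intersection of CAW sets $F_i$ is CAW by Schmidt's argument: on the turns congruent to $2^{i-1}$ modulo $2^i$ she follows her strategy for $F_i$ with parameter $\beta^{2^i}$.

In the next three lemmata, $\F$ is as in \S\,\ref{S:metric}, all balls are sufficiently small, and constants depend only on $\F$ and $\beta$.

\begin{lemma}\label{L:one}
There is $c>0$ such that, given Bob's ball $B$ and $f\in\F$, Alice can reach in a bounded number of moves a ball on which $|f|\ge c\|f\|_B$ everywhere.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:taylor} and rescaling, it is enough to treat a polynomial $f$ of degree at most $D$ with supremum $1$ on the unit ball of $K_v^{d_v}$.

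Let $Q$ be a polynomial of degree $k\ge1$ whose top homogeneous part $Q_k$ has largest coefficient of absolute value $1$. If $Q$ vanishes to order $k$ at $a$, then $Q(a+y)=Q_k(y)$. The points where it vanishes to order $k$ then form the set
\[
 a+\{b\mid Q_k(\,\cdot+b)=Q_k\}.
\]
The set in braces is an additive group, it is stable under scalars by homogeneity, and it is not the whole space. So these points lie in a hyperplane.

It follows that there is $\delta>0$ such that, for all such $Q$ with $k\le D$, the set
\begin{equation}\label{E:flat}
 \{y\mid |y|\le1,\ |\partial^\alpha Q(y)|\le\delta\text{ for all }|\alpha|<k\}
\end{equation}
lies within $\beta/2$ of a hyperplane. Indeed, a sequence of counterexamples with $\delta\to0$ has bounded coefficients, because the sets \eqref{E:flat} are non-empty. The hyperplane attached to a limit polynomial then gives a contradiction.

Say that the play is in state $k$ if $\max_{|\alpha|\le k}|\partial^\alpha f|\ge c_k$ throughout the current ball, for a constant $c_k>0$. It starts in state $D$. From state $k\ge1$, Alice shrinks until the radius is below a small constant. Write the projection of the ball as $\{x+\varpi y\mid |y|\le1\}$. If some $|\partial^\alpha f(x)|$ with $|\alpha|<k$ is at least $c_k$, we are in state $k-1$ by continuity.

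Otherwise the largest Taylor coefficient $A$ of order $k$ at $x$ has $|A|\ge c_k$. Then $f(x+\varpi y)/(A\varpi^k)$ differs from a polynomial $Q$ as above by one with coefficients $O(|\varpi|/c_k)$. Alice blocks the set \eqref{E:flat}. If the small constant was suitably chosen, then on the rest of the ball
\[
 \max_{|\alpha|<k}|\partial^\alpha f|\ge\tfrac12\,\delta c_k|\varpi|^k .
\]
Only boundedly many moves have been made, so $|\varpi|\gg1$ and we are in state $k-1$. State $0$ is the assertion.
\end{proof}

In particular, the complement of the zero set of an analytic function of $x_v$ is CAW, provided the function vanishes identically on no ball. So is the complement of any countable set. We next handle many functions at once.

\begin{lemma}\label{L:round}
There is $\kappa>0$ with the following property. Given Bob's ball $B$ of radius $r$ and countably many functions in $\F$ carrying summable weights, Alice can reach in a bounded number of moves a ball $B'$ of radius in $[\kappa r,r/2]$ such that the functions with
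\begin{equation}\label{E:served}
 |f|\ge\kappa\|f\|_B\quad\text{throughout }B'
\end{equation}
carry at least three quarters of the weight.
\end{lemma}

\begin{proof}
It suffices to secure a fixed positive fraction of the weight at a single place $v$. We may then repeat the procedure boundedly many times at each place, using \eqref{E:doubling}. Let $I=\dim\F_v$, and normalize so that each $\|f\|_B=1$ and the total weight is $1$. For a small $\delta>0$, call $x\in B$ \emph{heavy} if the functions with $|f(x)|>\delta$ have weight less than $1/I$. For any $I$ heavy points, one of our functions is at most $\delta$ in absolute value at all of them.

We claim that some $f_0\in\F_v$ with $\|f_0\|_B=1$ satisfies $|f_0|\le2I\delta$ at every heavy point. This is clear if the evaluations at heavy points do not span the dual of $\F_v$. If they do, pick $I$ of them whose determinant is at least half the supremum in absolute value. By Cramer's rule, evaluation at any heavy point is a combination of these with coefficients at most $2$. A function which is at most $\delta$ at the $I$ chosen points is then the required $f_0$.

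Take $\delta<c/2I$. Applying Lemma~\ref{L:one} to $f_0$, Alice reaches a ball with no heavy point. She shrinks it until, by \eqref{E:lip}, all our functions oscillate by at most $\delta/2$. Its centre is not heavy, so functions of total weight at least $1/I$ satisfy $|f|\ge\delta/2$ on it.
\end{proof}

From now on Alice plays in \emph{rounds}, each being one application of Lemma~\ref{L:round}. We write $B_0\supset B_1\supset\cdots$ for the balls at which the rounds begin, and $r_k$ for their radii. On seeing $B_k$ she may make \emph{requests}. A request consists of a function $f\in\F$ and a number $\nu\ge1$, its \emph{patience}. The \emph{load} of a round is the sum of $2^{-\nu}$ over the requests made in it.

\begin{lemma}\label{L:request}
If every round has load at most $1/2$, Alice can ensure that each request $(f,\nu)$ made at $B_k$ satisfies
\[
 |f(x_\infty)|\ge e^{-C\nu}\|f\|_{B_k}.
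\]
\end{lemma}

\begin{proof}
In round $l\ge k$ give the request the weight $2^{l-k-\nu}$, until it is served in the sense of \eqref{E:served}. The total weight $\omega_l$ satisfies $\omega_0\le1/2$ and $\omega_{l+1}\le2\cdot\frac14\omega_l+\frac12$. Hence $\omega_l<1$ always, and the request is served in some round $l<k+\nu$. By \eqref{E:doubling},
$|f(x_\infty)|\ge\kappa\|f\|_{B_l}\gg\kappa^{D\nu}\|f\|_{B_k}$.
\end{proof}

Let $V$ be a vector space of dimension $n$, and let $(u_W)$ be a family of size functions with $\sigma$ factors, indexed by the subspaces of $V$. To \emph{watch} this family with patience $\nu$ from round $k_0$ to round $k_1$ means the following. Alice keeps a flag, initially $\{0,V\}$. In each round $k\in[k_0,k_1]$, as long as there is a subspace $W$ which extends the flag to a longer flag and has $u_W(B_k)<1$, she inserts it. For each factor of $u_W$ she then requests, with patience $\nu$, a function that realizes the supremum of this factor on $B_k$. A watch makes at most $\sigma n$ requests in all.

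\begin{lemma}\label{L:flag}
Suppose that the requests are met as in Lemma~\ref{L:request}, and that for some $M\ge1$ and all $W,W'$:
\begin{enumerate}
\item $u_{W\cap W'}\,u_{W+W'}\le Mu_Wu_{W'}$, $\ M^{-1}\le u_0\le M$ and $u_V\ge M^{-1}$ pointwise;
\item $u_W(B_{k_0})\ge M^{-1}$;
\item $u_W(B_{k_1})\le Mu_W(x_\infty)$.
\end{enumerate}
Then $u_W(x_\infty)\ge e^{-C\nu}$ for every $W$, where $C$ depends only on $n,\sigma,M,\F,\beta$.
\end{lemma}

\begin{proof}
Let $0=W_0\subset\dots\subset W_l=V$ be the final flag. A subspace $W$ inserted in round $k$ has $u_W(B_k)\gg1$. This is (2) if $k=k_0$. Otherwise $u_W(B_{k-1})\ge1$, and \eqref{E:doubling} applies. The requests therefore give
\[
 e^{-C'\nu}\le u_W(x_\infty)\le1 .
\]
A subspace which extends the final flag has $u_W(B_{k_1})\ge1$, hence $u_W(x_\infty)\ge M^{-1}$ by (3).

Now let $W$ be arbitrary. The subspace $W_i'=(W\cap W_i)+W_{i-1}$ lies between $W_{i-1}$ and $W_i$, so it belongs to the flag or extends it. At $x_\infty$, condition (1) gives
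\[
 u_{W\cap W_i}\ \ge\ \frac{u_{W_i'}}{Mu_{W_{i-1}}}\,u_{W\cap W_{i-1}}\ \gg\ e^{-C'\nu}\,u_{W\cap W_{i-1}} .
\]
Multiply these inequalities over $i=1,\dots,l$.
\end{proof}

The lemma is unaffected by changing each $u_W$ by a bounded factor. We therefore apply it freely to functions uniformly comparable to size functions.

We come to the general criterion. Let $U=\prod_{v\in\Sigma}U_v\subset E$ be open, and let $\F_v$ be a finite-dimensional space of analytic functions on $U_v$. Consider maps
\[
 \phi_t:U\to\GL_n(\A_L),\qquad t\in\N,
\]
whose determinants have idelic norm $\asymp1$. We assume that $\phi_{t,w}$ has entries in $\F_v\otimes L_w$ if $w\mid v\in\Sigma$, and is constant for all other $w$. Then
\[
 H_t(x,W)=H(\phi_t(x)W)
\]
is comparable to a size function with $\sigma=\sum_{w\mid\Sigma}n_w$ factors, after $\F$ is enlarged by products. As before, $H_t(B,W)$ is the product of the suprema of the factors. Put
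\[
 M_{t,w}(y,x)=\phi_{t,w}(y)\phi_{t,w}(x)^{-1}.
\]

\begin{theorem}\label{Th:game}
Let $\varrho_t\in(0,1]$ and $\eta>0$, and assume:
\begin{itemize}
\item[\rm(C1)] the number of $t$ with $\varrho_t\in[r,2r]$ is bounded independently of $r$.
\end{itemize}
Assume also that for every ball $B\subset U$ the following hold for all large $t$, with implied constants independent of $t$.
\begin{itemize}
\item[\rm(C2)] $H_t(B,W)\ge\varrho_t^{-\eta}$ whenever $0\ne W\ne L^n$.
\item[\rm(C3)] $\|M_{t,w}(y,x)\|\ll1$ for $w\mid\Sigma$, $x\in B$ and $|y-x|\le\varrho_t$.
\item[\rm(C4)] There are a place $w=w_t$ above some $v\in\Sigma$, a vector $e_t\in L_w^n$, and a linear form $\ell_t(x)$ with coefficients in $\F_v\otimes L_w$, both of norm $\asymp1$ on $B$, such that
\[
 |Q(e_t\otimes\ell_t(x))|\ll\sup_{|y-x|\le\varrho_t}|Q(M_{t,w}(y,x))|
\]
for all $x\in B$ and all linear forms $Q$ on the $n\times n$ matrices over $L_w$.
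\end{itemize}
Then $\{x\in U\mid\inf_{t,W}H_t(x,W)>0\}$ is CAW on $U$.
\end{theorem}

\begin{proof}
Enlarge $\F_v$ by the constants and by all products of at most $n+1$ of its members. Alice shrinks until the preceding lemmata apply, and starts counting rounds at a ball $B_0$. We may assume $\eta\le1/2$ and may discard finitely many $t$. Write $H^\pm_{t,\Lambda}(x,W)$ for the heights twisted at $w_t$ by $e_t$ and $\ell_t(x)$. We need three estimates for $x\in B\subset B_0$, uniform in $t$, $\Lambda$ and $W$.

First, the definition \eqref{E:twist} shows that
\begin{equation}\label{E:a}
 H^\pm_{t,\Lambda}(B,W)\gg\Lambda^{-\sigma}H_t(B,W).
\end{equation}
Second,
\begin{equation}\label{E:b}
 H^\pm_{t,\Lambda}(B,W)\ll H^\pm_{t,\Lambda}(x,W)\quad\text{if }\operatorname{radius}(B)\le\varrho_t/2\Lambda .
\end{equation}
To see this, let $\xi$ represent $W$ and put $\zeta(y)=\phi_{t,w}(y)\xi$. By (C3), $\|\zeta(y)\|\ll\|\zeta(x)\|$ on $B(x,\varrho_t)$, at every $w\mid\Sigma$. At $w=w_t$, \eqref{E:lip} then shows that $e_t\wedge\zeta$ and $\iota_{\ell_t}\zeta$ vary on $B$ by $O(\Lambda^{-1}\|\zeta(x)\|)$. This gives \eqref{E:b}.

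Third, for $0\ne W\ne L^n$,
\begin{equation}\label{E:c}
 \min_\pm H^\pm_{t,\Lambda}(x,W)\ll\Lambda^{-1/n}H_t(B,W)\quad\text{if }\operatorname{radius}(B)\ge\Lambda^2\varrho_t .
\end{equation}
Work at $w=w_t$. Let $z$ be a unit vector in the subspace represented by $\zeta(x)$, and let $M=M_{t,w}(y,x)$ with $|y-x|\le\varrho_t$. Since $Mz\wedge\zeta(y)=0$, conditions (C3) and \eqref{E:lip} give
\[
 \|Mz\wedge\zeta(x)\|\ll\|\zeta(y)-\zeta(x)\|\ll\Lambda^{-2}\|\zeta\|_B .
\]
The vector on the left is linear in $M$, so (C4) allows us to replace $M$ by $e_t\otimes\ell_t(x)$. Letting $z$ run through an orthonormal basis, we get
\[
 \|e_t\wedge\zeta(x)\|\cdot\|\iota_{\ell_t(x)}\zeta(x)\|\ll\Lambda^{-2}\|\zeta\|_B^2 .
\]
One of the two factors is therefore $O(\Lambda^{-1}\|\zeta\|_B)$. As $0<\dim W<n$, the corresponding expression in \eqref{E:twist} is $O(\Lambda^{-1/n}\|\zeta\|_B)$. This proves \eqref{E:c}.

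\smallskip\noindent\emph{The strategy.}
Let $\Lambda_0$ be large and put $\Lambda_{j+1}=\Lambda_j^{4\sigma n}$. Let $J(t)$ be the largest $j$ with $\Lambda_j^{2\sigma}\le\varrho_t^{-\eta}$. Discard the finitely many $t$ for which there is no such $j$ or for which $\varrho_t^{1/2}>r_0$.

For $j\le J(t)$, let $B(t,j)$ be the first $B_k$ with $r_k\le\kappa^{-1}\Lambda_j^2\varrho_t$. Its radius is at least $\Lambda_j^2\varrho_t$. Put $B(t,J(t)+1)=B_0$. For every $t$, every $j\le J(t)$ and both signs, Alice watches the family $H^\pm_{t,\Lambda_j}$ with patience $\delta\log\Lambda_j$. This watch begins at $B(t,j+1)$ and ends at the first $B_k$ with $r_k\le\varrho_t/2\Lambda_j$. The constant $\delta>0$ is chosen, independently of $\Lambda_0$, so that the bound in Lemma~\ref{L:flag} is at least $\Lambda_j^{-1/2n}$.

If a watch with index $j$ is running in round $k$, then either
\[
 \kappa\varrho_t/2\Lambda_j\le r_k\le\kappa^{-1}\Lambda_{j+1}^2\varrho_t,
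\]
or $j=J(t)$ and $\varrho_t^{-\eta}<\Lambda_{j+1}^{2\sigma}$. By (C1) this happens for $O(\log\Lambda_j)$ values of $t$. The load of every round is thus
\begin{equation}\label{E:load}
 \ll\sum_{j\ge0}2^{-\delta\log\Lambda_j}\log\Lambda_j ,
\end{equation}
which tends to $0$ as $\Lambda_0\to\infty$. For large $\Lambda_0$, Alice meets all the requests by Lemma~\ref{L:request}.

\smallskip\noindent\emph{The outcome.}
Consider a completed play. We show by downward induction on $j\le J(t)$ that
\begin{equation}\label{E:outcome}
 H^\pm_{t,\Lambda_j}(x_\infty,W)\ge\Lambda_j^{-1/2n}\quad\text{for all }W.
\end{equation}
For $0\ne W\ne L^n$ we have
\[
 H_t(B(t,j+1),W)\gg\Lambda_j^{2\sigma}.
\]
This is (C2) if $j=J(t)$. Otherwise it follows from \eqref{E:c} and from \eqref{E:outcome} for $j+1$. By \eqref{E:a}, the second hypothesis of Lemma~\ref{L:flag} holds. The first was noted in \S\,\ref{S:metric} and the third is \eqref{E:b}. The constant $M$ is independent of $t$, $j$ and $\Lambda_0$. The lemma now gives \eqref{E:outcome}.

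Finally, \eqref{E:outcome} for $j=0$ and \eqref{E:c} give $H_t(B(t,0),W)\gg1$. The ball $B(t,0)$ has radius at most $\kappa^{-1}\Lambda_0^2\varrho_t$. By \eqref{E:doubling} and (C3) we conclude that
\begin{equation}\label{E:final}
 H_t(x_\infty,W)\ge c_0>0
\end{equation}
for all $W$ and all retained $t$.
\end{proof}

Two features of this proof will be used again. The load \eqref{E:load} can be made as small as we wish. Also, neither $c_0$ nor the set of retained $t$ depends on Bob's moves after $B_0$, or on any further requests Alice makes within the permitted load.

\section{Non-dense orbits on arithmetic quotients}\label{S:orbits}

We treat forward orbits, since the results for $g$ and $g^{-1}$ can be intersected.

\subsection{Bounded orbits}

Choose a finite extension $L/K$ over which the unipotent radical of $\G$ is defined and split, and such that the reductive quotient $\Gb$ of $\G_L$ is split. Fix a split maximal torus $\mathbf T\subset\Gb$ and a system of positive roots. Let $\theta_i$ be the highest roots of the irreducible components of the root system. Let $\rho_i$ be the irreducible representation of $\Gb$ with highest weight $\theta_i$ \cite[II.2]{Jan03}. It is absolutely irreducible and has determinant $1$. We embed $G$ in $\G(\A_L)$, with trivial components away from $S$.

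For any $L$-character $\chi$ of $\G$, the idelic norm of $\chi$ is trivial on $G$. Indeed, it is a homomorphism to $\R_{>0}$ which is trivial on $\Gamma$ by the product formula, and $G/\Gamma$ has finite volume. Taking $\chi=\det\Ad$, we see that a partially hyperbolic element has both expanding and contracting eigenvalues.

\begin{lemma}\label{L:compact}
For $c>0$, let $G_c$ be the set of $h\in G$ with $H(\rho_i(h)W)\ge c$ for all $i$ and all $W$. Then $G_c\subset\Omega\,\G(L)$ for a compact set $\Omega\subset\G(\A_L)$, and $G_c$ has relatively compact image in $X$.
\end{lemma}

\begin{proof}
Fix a place $w_0$ of $L$. Reduction theory for split groups over global fields \cite{Spr94} provides a compact set $\Omega_0$ and a constant $C$ such that every element of $\Gb(\A_L)$ can be written as $\omega a\gamma$, where $\omega\in\Omega_0$, $\gamma\in\Gb(L)$, and $a\in\mathbf T(L_{w_0})$ satisfies $|\alpha(a)|\le C$ for all simple roots $\alpha$.

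Write the image of $h\in G_c$ in this way. Taking for $W$ the translate by $\gamma^{-1}$ of the highest weight line, we get $|\theta_i(a)|\gg1$. Every simple root occurs in some $\theta_i$, so $|\alpha(a)|\asymp1$ for all of them. Also $|\chi(a)|\asymp1$ for every character $\chi$ of $\Gb$. Roots and characters span a subgroup of finite index in the character group of $\mathbf T$, so $a$ is bounded. The quotient map by a split unipotent group has a section as a map of varieties, and such a group has compact adelic quotient. This gives $\Omega$.

The closed subgroup $G'=G\times\prod_{v\notin S}\G(\mathcal O_v)$ of $\G(\A_L)$ meets $\G(L)$ in $\G(\mathcal O_S)$, which is a lattice in $G'$. In this situation the map $G'/\G(\mathcal O_S)\to\G(\A_L)/\G(L)$ is proper \cite[Theorem~1.13]{Rag72}. The second claim follows.
\end{proof}

Fix a product chart $\psi:U\to G$ and one of the representations $\rho=\rho_i$, of dimension $n$ and highest weight $\theta$. We take $\Sigma=S$.

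\begin{lemma}\label{L:verify}
If $\rho(g)$ has an eigenvalue of absolute value other than $1$ at some place, then Theorem~\ref{Th:game} applies to
\[
 \phi_t(x)=\rho(g^t\psi(x)),\qquad \varrho_t^{-1}\asymp\max_{w\mid S}\|\rho(g^t)\|_w .
\]
\end{lemma}

\begin{proof}
The entries of $\phi_t$ are linear combinations of those of $\rho\circ\psi$, which supplies $\F$. By the Jordan form, $-\log\varrho_t=At+A'\log t+O(1)$ with $A>0$. This gives (C1).

At each $w\mid S$ write the image of $g^t$ in $\Gb(L_w)$ as $k_ta_tk_t'$, by the Cartan decomposition. Here $k_t,k_t'$ lie in a fixed compact group, and $a_t\in\mathbf T(L_w)$ satisfies $|\alpha(a_t)|\ge1$ for positive roots $\alpha$. Then $\|\rho(g^t)\|_w\asymp|\theta(a_t)|$.

\smallskip\noindent\emph{Condition} (C2). Let $0<k<n$. Let $\Pi$ be the projection of $\bigwedge^kL_w^n$ onto the sum of the weight spaces with non-zero dominant weight, and let $\xi\ne0$ be decomposable. Suppose $\Pi(h\xi)$ vanished for all $h\in\Gb$. By symmetry under the Weyl group, the module generated by $\xi$ would have only the weight zero. Then $\xi$ would be fixed by $\Gb$, contradicting irreducibility.

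Open subsets of $\G(K_v)$ are Zariski dense. By compactness of the Grassmannian and of the range of $k_t'$, we get
\[
 \sup_{x\in B}\|\Pi(k_t'\psi(x)\xi)\|\gg\|\xi\| .
\]
A non-zero dominant element $\chi$ of the root lattice of an irreducible system involves every simple root with coefficient at least $1$. The coefficients of $\theta$ are at most $6$. Hence $|\chi(a_t)|\ge|\theta(a_t)|^{1/6}$. Multiplying over the places gives $H_t(B,W)\gg\varrho_t^{-1/6}H(W)$, so we may take $\eta=1/7$.

\smallskip\noindent\emph{Condition} (C3). For $|y-x|\le\varrho_t$, the element $k_t'\psi(y)\psi(x)^{-1}k_t'^{-1}$ lies in the big cell. Its torus part is bounded and its root coordinates are $O(\varrho_t)$. Conjugation by $a_t$ multiplies the coordinates belonging to the component of $\theta$ by at most $|\theta(a_t)|\ll\varrho_t^{-1}$. The other root groups act trivially in $\rho$.

\smallskip\noindent\emph{Condition} (C4). Choose $w=w_t$, above $v$ say, with $|\theta(a_t)|\asymp\varrho_t^{-1}$. Let $u_\theta(s)$ be the root subgroup of $\theta$. We claim that, for $Q$ in any fixed finite-dimensional space of regular functions on $\Gb$ over $L_w$,
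\begin{equation}\label{E:root}
 \text{the coefficients of }Q\big(k_tu_\theta(s)k_t^{-1}\big)\text{ are }
 \ll\sup_{|y-x|\le\varrho_t}\big|Q\big(g^t\psi(y)\psi(x)^{-1}g^{-t}\big)\big| .
\end{equation}
We may enlarge the space so that it is stable under conjugation. It then contains $Q_t(h)=Q(g^thg^{-t})$. Take a chart of $\G(K_v)$ at the identity and extend its power series to a chart of $\G(L_w)$. The elements $\psi(y)\psi(x)^{-1}$ cover a ball of radius $c\varrho_t$ over $K_v$. By \eqref{E:taylor}, applied over both fields, the supremum of $|Q_t|$ on this ball is comparable to its supremum on the ball of the same radius over $L_w$.

The map $\G_L\to\Gb$ is smooth. So the image of the latter ball contains $k_t'^{-1}u_\theta(s)k_t'$ for $|s|\le c'\varrho_t$. Conjugation by $g^t$ turns this element into $k_tu_\theta(\theta(a_t)s)k_t^{-1}$. The polynomial in \eqref{E:root} has bounded degree, and it is now bounded by the right side on a disc of fixed radius. This proves the claim.

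Write $\rho(u_\theta(s))=\sum_js^jE_j$, where $E_j$ raises weights by $j\theta$. No weight of $\rho$ is longer than $\theta$. Hence $E_j=0$ for $j\ge3$, and $E_2$ kills every weight space except that of $-\theta$. The weights $\pm\theta$ have multiplicity one. The reflection in $\theta$ is represented by a product $u_{-\theta}(*)u_\theta(*)u_{-\theta}(*)$ and exchanges these two lines, so $E_2\ne0$. Thus $E_2=e\otimes\ell$, where $e$ is a highest weight vector. The coefficient of $s^2$ in \eqref{E:root} gives (C4) with $e_t=k_te$ and $\ell_t=\ell\circ k_t^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:main}]
Suppose all eigenvalues of $\rho_i(g)$ have absolute value $1$. Its powers are then bounded at the non-archimedean places. In characteristic zero, the $\rho_i$ are the adjoint actions on the absolutely simple ideals of the semisimple quotient. The places of $L$ above $v$ account for all the Galois conjugates of such an ideal, so $(*)$ makes the powers bounded at the archimedean places too. For such an $i$, the heights $H(\rho_i(g^t\psi(x))W)$ are bounded below for every $x$.

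For each of the remaining $i$, they are bounded below on a CAW set by Lemma~\ref{L:verify}. Intersect these sets and apply Lemma~\ref{L:compact}. The last assertion of the theorem follows from the next proposition.
\end{proof}

\subsection{Avoiding points}

Here affine maps cost nothing extra, so we include them. This covers the solenoids of any dimension attached to a finite set of primes.

\begin{proposition}\label{P:points}
Let $g\in\prod_{v\in S}\GL_N(K_v)$ normalize $G$, and let $A:X\to X$ satisfy $A(hx)=ghg^{-1}A(x)$. Suppose that conjugation by some $g_v$ has an eigenvalue of absolute value greater than $1$ on $\operatorname{Lie}\G$. Then for each $z\in X$, the set of $x$ with $z\notin\overline{\{A^tx\mid t\in\N\}}$ is CAW.
\end{proposition}

\begin{proof}
The map $A$ is a local homeomorphism. Only countably many points are ever mapped to $z$, so we may discard finitely many $t$. Let $M_{v,\alpha}$, $1\le|\alpha|\le D$, be the non-zero Taylor coefficients of a chart of $\G(K_v)$ at the identity, and put
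\[
 \varrho_t=\min_{v,\alpha}\|g_v^tM_{v,\alpha}g_v^{-t}\|^{-1/|\alpha|}.
\]
The Jordan form again gives (C1). By \eqref{E:taylor}, for $\lambda\le1$,
\[
 \lambda^D\ll\sup\big\{\|g^thg^{-t}-1\|\ \big|\ h\in G,\ \|h-1\|\le\lambda\varrho_t\big\}\ll\lambda .
\]

Choose a bounded symmetric neighbourhood $O$ of $1$ such that $h\mapsto hz$ is injective on $O^3$. Let $B$ be the first $B_k$ of radius at most $\lambda\varrho_t$, with centre $x'$, and put $h_t(x)=g^t\psi(x)\psi(x')^{-1}g^{-t}$. For a small fixed $\lambda$, the set $h_t(B)$ lies in $O$ and has diameter $\gg1$. Moreover
\[
 A^t(\psi(x)\Gamma)=h_t(x)z',\qquad z'=A^t(\psi(x')\Gamma).
\]
If $z'\notin O^2z$, this point is outside $Oz$ for all $x\in B$. If $z'=h'z$ with $h'\in O^2$, some matrix entry of $h_t(x)h'-1$ has supremum $\gg1$ on $B$. Alice requests this entry with a fixed large patience. By (C1) the load is at most $1/2$. Lemma~\ref{L:request} gives $\|h_t(x_\infty)h'-1\|\gg1$, so the orbit stays outside a fixed neighbourhood of $z$.
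\end{proof}

\subsection{Avoiding hypersurfaces}

A hypersurface may contain the whole expanded image of Bob's ball, or very nearly so. The preceding argument then has nothing to request. We use instead the extra information \eqref{E:outcome}. It forces expansion in every representation of $\G$, whether or not that representation has an operator of rank one.

\begin{proof}[Proof of Theorem~\ref{Th:hyp}]
By countable intersection, it suffices to treat one function $P$ at a place $v$ and one compact set $Z\subset G$. We show that Alice can secure some $\eps>0$ such that, for all large $t$ and all $\gamma\in\Gamma$,
\begin{equation}\label{E:goal}
 g^t\psi(x_\infty)\gamma\in Z\quad\Longrightarrow\quad|P(g^t\psi(x_\infty)\gamma)|>\eps .
\end{equation}
Letting $Z$ exhaust $G$ keeps all accumulation points of the orbit off the hypersurface. The orbit itself is kept off it by Lemma~\ref{L:one}, applied to the countably many functions $P(g^t\psi(x)\gamma)$. Compactness comes from Theorem~\ref{Th:main}.

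Choose a finite-dimensional subspace of $K[\G]$, stable under left translation, whose $K_v$-span contains $P$. Let $V$ be its dual, of dimension $n'$, and let $z_0\in V$ be evaluation at the identity. Then $z_0$ generates the module $V$, and $P(h)=\ell(hz_0)$ for a non-zero linear form $\ell$ on $V\otimes K_v$. For a $K$-subspace $W\subset V$ put
\[
 \widetilde H_t(x,W)=H(g^t\psi(x)W),
\]
the height being computed over $L$. We include the necessary matrix coefficients in $\F$.

Take $L/K$ Galois. The $\rho_i$ are the adjoint actions on the simple ideals $\mathfrak h_i$ of $\operatorname{Lie}\G_L$, which the Galois group permutes transitively. So Lemma~\ref{L:verify} applies to all of them with a common $\varrho_t$. Its proof shows that $g^t\psi(y)\psi(x)^{-1}g^{-t}$ is bounded for $|y-x|\le\varrho_t$. Hence (C3) holds in $V$ as well.

Alice runs the watches of Theorem~\ref{Th:game} for all the $\rho_i$, with total load at most $1/4$. By \eqref{E:final} and Lemma~\ref{L:compact}, there is a compact set $\Omega$, known in advance, such that
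\[
 h:=g^t\psi(x_\infty)=\omega\gamma_0,\qquad\omega\in\Omega,\quad\gamma_0\in\G(L),
\]
for all large $t$. Below, $n$, $\Lambda_j$, $B(t,j)$, $w_t$, $e_t$ and $H^+$ refer to $\rho_1$. We normalize $e=u_\theta'(0)$, so that $e_t$ is the element $\Ad(k_t)e$ of the Lie algebra.

\smallskip\noindent\emph{Step 1: expansion in $V$.}
We claim that for every $K$-subspace $W\subset V$ which is not $\G$-invariant,
\begin{equation}\label{E:allreps}
 \widetilde H_t(B(t,j),W)\gg\Lambda_j^{1/2n}\qquad(j\le J(t)),
\end{equation}
uniformly in $t$, $j$ and $W$. Put $B=B(t,j)$, let $\xi$ represent $W$, and let $\zeta(x)=g^t\psi(x)\xi$ at the place $w_t$. Apply \eqref{E:root} to the coordinates of $h'\mapsto h'\zeta(x_\infty)-\zeta(x_\infty)$ and take the coefficient of $s$. With \eqref{E:lip} this gives
\begin{equation}\label{E:almostfixed}
 \|e_t\cdot\zeta(x_\infty)\|\ll\Lambda_j^{-2}\|\zeta\|_B .
\end{equation}

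We have $\mathfrak h_1\cdot\xi\ne0$. Otherwise all conjugates of $\mathfrak h_1$ would kill $\xi$, and $W$ would be invariant. So $\mathfrak h_1\cdot\gamma_0\xi\ne0$, and for some coordinate function $\mu$ the $L$-linear form
\[
 \lambda(y)=\mu(y\cdot\gamma_0\xi),\qquad y\in\mathfrak h_1,
\]
is non-zero. Consider the hyperplane $W'=\Ad(\gamma_0^{-1})\ker\lambda$. Identify $\bigwedge^{n-1}\mathfrak h_1$ with the dual of $\mathfrak h_1$. Then $\rho_1(h)W'$ is represented by the adelic form
\[
 y\longmapsto\lambda(\Ad(\omega^{-1})y)=\mu\big(\omega^{-1}(y\cdot h\xi)\big).
\]
At each place $w$ its norm is at most $C_w\|h_w\xi\|_w$. Here $C_w$ depends only on $\Omega$ and $V$, and equals $1$ for almost all $w$. Its exterior product with $e_t$ is its value at $e_t$, which is bounded by \eqref{E:almostfixed}. Therefore
\[
 H^+_{t,\Lambda_j}(x_\infty,W')\ll\Lambda_j^{-1/n}\widetilde H_t(B,W).
\]
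Comparing with \eqref{E:outcome} proves \eqref{E:allreps}.

\smallskip\noindent\emph{Step 2: one more family of watches.}
Fix a large $j$ and put $\Lambda=\Lambda_j$. Let $u_{t,W}(x)$ be the minus twist of $\widetilde H_t(x,W)$ by the form $\ell$, with parameter $\Lambda$, at a place above $v$.

If $W$ is invariant, then the semisimple group $\G$ fixes $\xi$, so $u_{t,W}$ is a constant $u_W$ independent of $t$ and $x$. Only finitely many subspaces have height below a given bound. So among the invariant subspaces other than $V$ there is one, say $W_0$, with $u_{W_0}$ least. Note that $u_{W_0}\le u_0=1$.

For each large $t$, Alice watches the family
\[
 u_{t,W}/u_{W_0}\qquad(W\supset W_0),
\]
indexed by the $K$-subspaces of $V/W_0$. She uses patience $\delta'\log\Lambda$, begins at $B(t,j+1)$, and ends at the first $B_k$ with $r_k\le\varrho_t/2\Lambda$. As in \eqref{E:load}, for fixed $\delta'>0$ the extra load is less than $1/4$ once $j$ is large.

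The hypotheses of Lemma~\ref{L:flag} hold with $M$ independent of $t$ and $j$. The first and the third hold as before. The second holds for invariant $W$ by the choice of $W_0$ and because $u_V\asymp1$. For the other $W$ it follows from \eqref{E:allreps} for $j+1$ and \eqref{E:a}. If $\delta'$ is small enough, we obtain
\[
 u_{t,W}(x_\infty)\ge\Lambda^{-1/2n'}u_{W_0}\qquad(W\supset W_0).
\]

Now let $\gamma\in\Gamma$, and let $W_1$ be the line through $\gamma z_0$. This vector generates $V$, so $W_1\cap W_0=0$. The last inequality for $W=W_0+W_1$, together with \eqref{E:submod}, gives
\[
 u_{t,W_1}(x_\infty)\gg\Lambda^{-1/2n'} .
\]
Suppose that $h\gamma\in Z$ and $|P(h\gamma)|\le\Lambda^{-1}$. The vector $h\gamma z_0$ is bounded at the places above $S$, and the product of its norms at the other places is bounded too. So \eqref{E:twist} gives $u_{t,W_1}(x_\infty)\ll\Lambda^{-1/n'}$. The implied constants do not depend on $j$, and for large $j$ we have a contradiction. This proves \eqref{E:goal} with $\eps=\Lambda^{-1}$.
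\end{proof}

\subsection{Badly approximable points}

\begin{proof}[Proof of Theorem~\ref{Th:dioph}]
We apply Theorem~\ref{Th:game} in dimension $m+n$, with $L=K$ and with $\Sigma$ a single place. Let $Y(x)$ be either the identity map of the space of matrices or, with $m=1$, the given analytic map. Over $K=\Fq(\tau)$ put
\[
 \phi_t(x)=\operatorname{diag}\big(\tau^{\lfloor r_it\rfloor};\ \tau^{-\lfloor s_jt\rfloor}\big)
 \begin{pmatrix}1_m&Y(x)\\0&1_n\end{pmatrix}
\]
at the infinite place. Over $K=\Q$, use the diagonal factor $\operatorname{diag}(p^{-t},1,\dots,1)$ at $p$ instead, and put $\operatorname{diag}(p^{-s_0t},\dots,p^{-s_nt})$ at the real place. All other components are trivial.

Suppose $\inf_{t,W}H_t(x,W)>0$. For the line through an integral vector, this says that there is $c>0$ with
\[
 \max_{i,j}\big\{q^{r_it}|(Ya+b)_i|,\ q^{-s_jt}|a_j|\big\}\ge c
\]
in the first case, and
\[
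 \max\Big\{1,\ p^t\big|a_0+\textstyle\sum_j a_jY_j\big|_p\Big\}\cdot\max_jp^{-s_jt}|a_j|\ge c
\]
in the second, for all $t$. Choose the least $t$ for which all the terms $q^{-s_jt}|a_j|$, or $p^{-s_jt}|a_j|$, are below $c$. This shows that $Y(x)$ is badly approximable. It remains to check (C1)--(C4).

Let $W$ be a proper non-zero subspace over the local field, represented by $\xi$. In every ball there is an $x$ for which $(b,a)\mapsto b+Y(x)a$ has maximal rank on $W$. For matrices this is general position, and for $m=1$ it is our independence hypothesis. At such an $x$, the unipotent factor maps $\xi$ to a vector with a non-zero coordinate whose index set is contained in, or contains, the first $m$ indices. By compactness of the Grassmannian, some such coordinate has supremum $\gg\|\xi\|$ on the ball.

In the first case this coordinate is expanded by $\gg q^{t\min\{r_i,s_j\}}$. In the second it is expanded by $p^t$, while the real place contracts by at most $p^{t(1-\min s_j)}$. Thus (C1) and (C2) hold for any $\varrho_t\asymp e^{-At}$ with $A>0$.

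The matrix $M_t(y,x)-1$ has entries $\lambda_{ij}(t)\big(Y_{ij}(y)-Y_{ij}(x)\big)$, where $|\lambda_{ij}(t)|\asymp e^{\mu_{ij}t}$ with $\mu_{ij}>0$. For the identity map take $A=\max\mu_{ij}$. Then (C3) is clear, and (C4) holds for the elementary matrix in a position where the maximum is attained.

For $m=1$ we must allow for first derivatives which vanish identically, as can happen in characteristic $p$. Work in a ball on which $Y$ is a power series. Let $k_j\ge1$ be the least order $|\alpha|\ge1$ for which $\partial^\alpha Y_j\not\equiv0$. Take $A=\max_j\mu_{1j}/k_j$. Since $|Y_j(y)-Y_j(x)|\ll|y-x|^{k_j}$, condition (C3) holds.

Let $j_0$ attain the maximum, and choose $\alpha$ with $|\alpha|=k_{j_0}$ and $\partial^\alpha Y_{j_0}\not\equiv0$. By Lemma~\ref{L:one}, Alice may first move into a ball where this function has no zero. Choose scalars $\varpi_t$ with $|\varpi_t|\asymp\varrho_t$. Then
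\[
 \varpi_t^{|\alpha|}\,\partial_y^\alpha M_t(y,x)\big|_{y=x}=e\otimes\ell_t(x),
\]
where $e$ is the first basis vector and $\ell_t$ has the coefficients $\varpi_t^{|\alpha|}\lambda_{1j}(t)\partial^\alpha Y_j(x)$. These vanish if $k_j>k_{j_0}$ and are bounded otherwise. The one with $j=j_0$ has absolute value $\asymp1$. Now (C4) follows from \eqref{E:taylor} with $D\ge|\alpha|$.
\end{proof}

\section{Sizes of CAW subsets}\label{S:size}

Let $\Delta=\sum_{v\in\Sigma}d_v$, with complex places counted twice. A ball of radius $r$ in $E$ has Haar measure $\asymp r^\Delta$, so $E$ has Hausdorff dimension $\Delta$. The following is the usual argument; compare \cite{Sch66,Sin18}.

\begin{proposition}\label{P:dim}
A set which is CAW on $U$ meets every ball in $U$ in a set of Hausdorff dimension $\Delta$.
\end{proposition}

\begin{proof}
A cylinder of width $3\beta r$ occupies a fraction $O(\beta)$ of a ball of radius $r$. For small $\beta$, Bob therefore has at least $c\beta^{-\Delta}$ legal replies of radius $\beta r$ at mutual distances at least $\beta r$, with $c$ independent of $\beta$. Let him use only these against a winning strategy. The outcomes form a Cantor subset of the target. By the mass distribution principle its dimension is at least $\log(c\beta^{-\Delta})/\log\beta^{-1}$. Let $\beta\to0$.
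\end{proof}

Charts are locally bi-Lipschitz, so CAW subsets of $X$ have full dimension in every non-empty open set. Countable intersections now give the following.

\begin{corollary}
In every arithmetic quotient, the points whose orbit under each semisimple element of $\G(K)$ is bounded form a set of full Hausdorff dimension. In positive characteristic the word ``semisimple'' may be omitted.
\end{corollary}

\begin{corollary}
The set of $x\in\Q_p$ such that for every $n$ there is $c_n>0$ with
\[
 |a_0+a_1x+\dots+a_nx^n|_p\ \ge\ c_n\big(\max_j|a_j|\big)^{-n-1}\qquad\text{for all }0\ne a\in\Z^{n+1}
\]
has Hausdorff dimension $1$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{Th:dioph} to the curves $(x,\dots,x^n)$ with equal weights, intersect over $n$, and use Proposition~\ref{P:dim}.
\end{proof}

\end{document}
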